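\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title{Global solutions and cell trajectories for a multispecies\\
tumor model with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard--Darcy model of multispecies tumor growth of Wise,
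Lowengrub, Frieboes and Cristini. All tumor species share one chemical potential,
and each has a flux proportional to its own volume fraction. The mobility is
therefore degenerate, and the species solve transport equations whose velocity
contains third derivatives of the total tumor fraction. Existence was known for
the simplified model with constant mobility. We prove global existence for the
degenerate model in $\RR^3$, for arbitrary data of finite mass and energy. The
proof rests on a regularity property of all weak solutions: the time derivative
of the tumor fraction and the gradient of its flux are locally integrable
functions, also across the free boundary. It follows that the cell velocity
generates a unique flow and that separated clones never mix. We also treat the
singular limit of a sharp necrotic threshold.
\end{abstract}

{\bf Key words:} tumor growth, Cahn--Hilliard--Darcy system, degenerate mobility,
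weak solutions, maximal regularity, Lagrangian flow, segregation.
\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35B65, 35D30, 35K35, 35K65, 35Q92, 92C17.

\section{Introduction}

Mixture models describe a solid tumor by the volume fractions of its cell
populations, and replace its boundary by a thin layer shaped by cell adhesion.
The model of Wise, Lowengrub, Frieboes and Cristini \cite{wlfc}, taken up in
\cite{cwsl}, is the standard example. It rests on two assumptions. Tumor cells
adhere to one another whatever their type, so the adhesion energy depends only on
their total fraction. The flux of each population is proportional to the amount of
it that is present. In this paper we solve the resulting equations in three
dimensions, keeping both assumptions.

The unknowns are:
\begin{itemize}
\item $\phi=(\phi_1,\dots,\phi_N)$: {\em the volume fractions of the tumor species;}
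\item $\Phi=\sum_i\phi_i$ and $r=\phi/\Phi$: {\em the tumor fraction and its composition;}
\item $u$ and $\Pi$: {\em the tissue velocity and the pressure;}
\item $n$: {\em the nutrient concentration.}
\end{itemize}
The adhesion energy is
\[
E(\Phi)=\int\Big(\frac12|\nabla\Phi|^2+F(\Phi)\Big),\qquad F(s)=\frac14s^2(1-s)^2 .
\]
With the physical constants set equal to one, the system in $(0,T)\times\RR^3$ is
\begin{gather}
\partial_t\phi_i+\Div(\phi_i w)=\Phi R_i(n,\Phi,r),\qquad i=1,\dots,N,\label{e1}\\
w=u-(1-\kappa\Phi)\nabla\mu,\qquad \mu=-\Delta\Phi+F'(\Phi),\label{e2}\\
u=-\nabla\Pi+\mu\nabla\Phi,\qquad \Div u=\Phi\, b(n,\Phi,r),\label{e3}\\
-\Delta n+n\sum_i\gamma_i\phi_i=\nu(\Phi)(n_c-n).\label{e4}
\end{gather}
Here $R_i$ and $b$ are rates of growth and of volume production, and
$\kappa\in\{0,1\}$. The choice $\kappa=0$ gives the flux $-\phi_i\nabla\mu$ of
\cite{wlfc}. The choice $\kappa=1$ gives its volume-filling variant, which also
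enforces $\Phi\le1$. The tumor has finite mass, and far from it $u\to0$ and $n\to n_c$.

Garcke, Lam, N\"urnberg and Sitka \cite[Section~1]{glns} point out why such systems
are hard: each $\phi_i$ solves a transport equation driven by a high order term,
and the energy gives no useful control of it. In \eqref{e1} one has to make sense
of the limit of $\phi_i\nabla\mu$ when both factors converge only weakly. The
closest earlier result is due to Dai, Feireisl, Rocca, Schimperna and Schonbek
\cite{dfrss}. They proved existence in a bounded domain, with a singular
potential, after replacing the mobility by a constant. The adhesion flux then
cancels from the equation for the proliferating cells, which move with $u$ alone,
and nonnegativity of the dead cell fraction is not part of the conclusion. Other
existence theorems for several species control each of them through a gradient
energy or a mixing entropy \cite{flrs,ks,ces,emp}; see also \cite{pp} for a
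phenotype-structured model. To our knowledge there is no existence result for
\eqref{e1}--\eqref{e4}.

The second order analogue, in which $\mu$ is a function of $\Phi$, is well
understood. Solutions were constructed in \cite{cfss} in one dimension and in
\cite{gps} in several, and Jacobs \cite{jac} obtained Lagrangian solutions and
proved that the species do not mix. His proof uses estimates of
Aronson--B\'enilan type, which are special to second order equations. For the
degenerate Cahn--Hilliard equation, even with one species, the theory of Elliott
and Garcke \cite{eg} gives a flux that is only square integrable; see \cite{cgr}
for a recent account.

We show that the flux has one more derivative. An inequality of Bernis type
\cite{ber,gru} bounds $D^2\Phi$ in $L^3$ by the dissipation. We then decompose the
{\em range} of $\Phi$, rather than space, into layers on which the mobility is almost
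constant. On each layer the equation is a small perturbation of the biharmonic
heat equation, so maximal $L^{3/2}$ regularity applies, with a constant that does
not depend on the size of the mobility. The layer estimates can thus be summed up to
the free boundary. No continuity of $\Phi$ in space-time is needed. This brings
\eqref{e1} within reach of the theory of DiPerna and Lions \cite{dl}.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{M} contains the hypotheses and the
two main theorems. The regularity estimate is proved in Section~\ref{B} and applied
to the transport of the species in Section~\ref{TR}. Section~\ref{SS} deals with
compactness, and solutions are constructed in Section~\ref{A}. In Section~\ref{S} we
let the necrosis law tend to a step function.

\section{Assumptions and main results}\label{M}

\subsection{Mobility, rates and initial data}\label{ass}

Let $m(s)=s(1-\kappa s)$. Put $I=[0,\infty)$ if $\kappa=0$ and $I=[0,1]$ if
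$\kappa=1$, with interior $I^\circ$, and let
$\Sigma=\{r\in\RR^N: r_i\ge0,\ \sum_i r_i=1\}$. We assume that $R_i$ and $b$ are
bounded and Lipschitz on $[0,1]\times I\times\Sigma$, and that
\begin{equation}\label{rates}
R_i\ge0\ \text{ if } r_i=0,\qquad
R_0:=\sum_{i=1}^N R_i=\kappa\Phi b+(1-\kappa\Phi)c
\end{equation}
for some bounded Lipschitz function $c$. The last condition is void for $\kappa=0$.
For $\kappa=1$ it says that only tumor volume is produced where there is no host
tissue. We write $Q=R-R_0r$. The function $\nu\ge0$ is bounded and continuous,
$\gamma_i\ge0$, and $0<n_c\le1$. The initial data are measurable and satisfy
\begin{equation}\label{data}
\phi_{i,0}\ge0,\qquad \Phi_0=\sum_i\phi_{i,0}\in L^1(\RR^3)\cap H^1(\RR^3),\qquad
\Phi_0\in I\ \text{ a.e.}
\end{equation}
We set $r_0=\phi_0/\Phi_0$. Where the tumor fraction vanishes, the composition may be
given any value in $\Sigma$.

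For proliferating cells $\phi_1$ and dead cells $\phi_2$, the basic example is
\begin{equation}\label{ex}
b=nr_1-\lambda_3r_2,\qquad
R_2=\big(\lambda_1+\lambda_2H(n_N-n)\big)r_1-\lambda_3r_2,\qquad R_1=b-R_2,
\end{equation}
with $\lambda_j\ge0$ and $H\ge0$ Lipschitz. It is allowed for both values of
$\kappa$, with $c=b$. Multiplying $R_1$ and $R_2$ by $\Phi$ gives the sources of
\cite{dfrss}, which are allowed for $\kappa=1$, with $c=0$.

\subsection{Main results}

Let $\Omega=\RR^3$ and $\Omega_T=(0,T)\times\Omega$. A triple $(\phi,u,n)$ is a
{\em weak solution} if the following holds.
\begin{itemize}
\item[\bf (i)] $\phi_i\ge0$, $\phi\in C_w([0,T];L^2)$, and, for some $q\in[2,3]$,
\begin{equation}\label{rid1}
\Phi\in C_w([0,T];H^1)\cap L^\infty(0,T;L^1)\cap L^2(0,T;W^{2,q}),\quad
\Phi\in I,\quad u\in L^2(\Omega_T).
\end{equation}
For a.e.\ $t$ the function $\Phi(t)$ is then continuous, so that
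$\calP_t=\{m(\Phi(t))>0\}$ is open. We set $\nabla\mu=0$ outside $\calP_t$ and require
\begin{equation}\label{rid2}
\mu(t)\in H^1_\loc(\calP_t)\ \text{ for a.e.\ }t,\qquad
Y:=\sqrt{m(\Phi)}\,\nabla\mu\in L^2(\Omega_T).
\end{equation}
Moreover $0\le n\le n_c$, and $n_c-n\in L^\infty(0,T;\dot H^1)$, where
$\dot H^1=\{z\in L^6:\nabla z\in L^2\}$.
\item[\bf (ii)] Equations \eqref{e1}--\eqref{e4} hold in the sense of distributions, and
$\phi(0)=\phi_0$. Here Darcy's law means $\curl u=\curl(\mu\nabla\Phi)$, and
$\phi_iw=r_iJ$, where
\[
J:=\Phi w=\Phi u-m(\Phi)\nabla\mu .
\]
\end{itemize}

\begin{Theorem}\label{T1}
Under the assumptions of Subsection~\ref{ass}, for every $T>0$ there exists a weak
solution of \eqref{e1}--\eqref{e4}.
\end{Theorem}

A {\em cell flow} is a Borel map $X:[0,T]\times\RR^3\to\RR^3$ with two properties. For
$\Phi_0$-a.e.\ $x$, the curve $X(\cdot,x)$ is an absolutely continuous solution of
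$\dot X=w(t,X)$ with $X(0,x)=x$. The push-forward satisfies
$X(t)_\#\Phi_0\le C\Phi(t)$ for some constant $C$.

\begin{Theorem}\label{T2}
Every weak solution has the following properties.
\begin{itemize}
\item[\rm(a)] $D^2\Phi\in L^3(\Omega_T)$, $\nabla u\in L^{3/2}(\Omega_T)$, and the
distributions $\partial_t\Phi$ and $\nabla J$ are functions with
\[
t^{1/4}\,\frac{|\partial_t\Phi|+|\nabla J|}{1+\Phi}\in L^{3/2}(\Omega_T).
\]
In particular, the equation for $\Phi$ holds almost everywhere.
\item[\rm(b)] There is a cell flow, unique up to $\Phi_0$-null sets. With $R_0$ and $Q$
evaluated on the solution, for a.e.\ $t$ and $\Phi_0$-a.e.\ $x$,
\[
\Phi(t)=X(t)_\#\Big(\Phi_0\,e^{\int_0^tR_0(s,X)\,ds}\Big),\qquad
r(t,X(t,x))=r_0(x)+\int_0^tQ(s,X(s,x))\,ds .
\]
\item[\rm(c)] The species $\phi$ are uniquely determined by $\phi_0$ and $(\Phi,u,n)$.
\item[\rm(d)] For a set $\Lambda$ of indices write $\phi_\Lambda=\sum_{i\in\Lambda}\phi_i$,
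and similarly $r_\Lambda$, $R_\Lambda$. Suppose $R_\Lambda\le Cr_\Lambda$ and
$R_{\Lambda'}\le Cr_{\Lambda'}$. If $\phi_\Lambda\phi_{\Lambda'}=0$ initially, then
$\phi_\Lambda\phi_{\Lambda'}=0$ a.e.\ in $\Omega_T$.
\end{itemize}
\end{Theorem}

\begin{Remark}
No smallness is assumed, and the proofs work for any positive values of the physical
constants. As in \cite{dfrss}, the motility and the nutrient diffusivity are constant.
We do not treat boundaries or singular potentials, and we do not claim uniqueness of $\Phi$.
\end{Remark}

\section{A priori bounds}\label{B}

In this section $\Omega$ is $\RR^3$ or the torus $\TT_L=(\RR/L\mathbb Z)^3$ with $L\ge1$.
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\langle f\rangle$ for the mean
over $\TT_L$, which is set to zero on $\RR^3$. No constant depends on $L$, because the
Calder\'on--Zygmund inequality and the embedding $H^1\subset L^6$ hold uniformly in $L$.

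We call $(\Phi,u)$ an {\em admissible pair} if it satisfies \eqref{rid1}, \eqref{rid2} and,
for some function $a$ and constant $C_0$,
\begin{equation}\label{adm}
\begin{gathered}
\partial_t\Phi+\Div J=a\Phi,\qquad \curl u=\curl(\mu\nabla\Phi),\\
|a|\le C_0,\qquad |\Div u|\le C_0(\Phi+\langle\Phi\rangle).
\end{gathered}
\end{equation}
Weak solutions give admissible pairs, with $a=R_0$. We denote by $K$ a bound for
\[
\|\Phi\|_{L^\infty(0,T;L^1\cap H^1)}+\|Y\|_{L^2(\Omega_T)}+\|u\|_{L^2(\Omega_T)} .
\]
The first equation in \eqref{adm} can be written as
\begin{equation}\label{nc}
\partial_t\Phi+u\cdot\nabla\Phi-\Div(m\nabla\mu)=g:=\Phi(a-\Div u),\qquad
|g|\le C(\Phi+\Phi^2).
\end{equation}

The map $s\mapsto\log(s/(1-\kappa s))$ sends $I^\circ$ onto $\RR$ and has derivative
$1/m$, while $|m'|\le1$ on $I$. Let $\eta$ be the absolute constant of Lemma~\ref{L2}
below. Pulling back a sufficiently fine uniform partition of unity on $\RR$, we obtain
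smooth functions $\chi_j\ge0$, $j\in\mathbb Z$, with sum one on $I^\circ$. They are supported
in compact intervals $I_j\subset I^\circ$ of bounded overlap, and for suitable $m_j>0$
\begin{equation}\label{part}
|m-m_j|\le\eta m_j,\qquad |\chi_j^{(l)}|\le C_l\,m^{-l},\qquad
1+s\ge\tfrac12(1+\max I_j)\qquad\text{on }I_j .
\end{equation}
By {\em cut-offs} we mean the functions $h=\sum_{|j|\le j_0}\chi_j$. As $j_0\to\infty$,
we have $h\to1$ and $mh'\to0$, boundedly and pointwise on $I^\circ$. For a.e.\ $t$,
the function $h(\Phi(t))$ has compact support in $\calP_t$, and $\Phi(t)\in H^3_\loc(\calP_t)$.

\subsection{Second derivatives}

Define $A=|D^2\Phi|+|\nabla\Phi|^2/m(\Phi)$ on $\calP_t$. Outside $\calP_t$, where
$\nabla\Phi$ and $D^2\Phi$ vanish a.e., put $A=0$. Then
\begin{equation}\label{pw}
|\nabla\Phi|^2\le \Phi A,\qquad |\nabla\Phi|\,|\nabla\mu|\le|Y|A^{1/2}.
\end{equation}
The next inequality is of the type introduced by Bernis \cite{ber} in one dimension.
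The multidimensional version in \cite{gru} does not cover linear degeneracy, so we give a proof.

\begin{Lemma}\label{L1}
For a.e.\ $t$, we have $\|A\|_3^3\le C(\|Y\|_2^2+\|\nabla\Phi\|_2^2)$, with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Suppose that $\Delta\Phi\in L^p$ for some $p\in[2,3]$. Then $D^2\Phi\in L^p$ and
$\nabla\Phi\in L^2\cap L^6$. For $v=\Phi$, and for $v=1-\Phi$ if $\kappa=1$, the argument of
Lions and Villani \cite{lv} gives
\[
(p-1)\int\frac{|\nabla v|^{2p}}{(v+\ep)^p}
=\int\frac{\Div(|\nabla v|^{2p-2}\nabla v)}{(v+\ep)^{p-1}}
\le C\|D^2v\|_p\Big(\int\frac{|\nabla v|^{2p}}{(v+\ep)^p}\Big)^{1-1/p}.
\]
Let $\ep\to0$ and use $1/m=1/s+\kappa/(1-\kappa s)$ and the Calder\'on--Zygmund inequality. This yields
\begin{equation}\label{LV}
\|A\|_p\le C\|\Delta\Phi\|_p,\qquad\text{uniformly for } p\in[2,3].
\end{equation}
Put $\tilde p=4p/(p+1)\in[p,3]$ and $\psi(z)=\operatorname{sign}(z)\min(|z|,M)^{\tilde p-1}$.
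For a cut-off $h$,
\[
\int h(\Phi)\Delta\Phi\,\psi(\Delta\Phi)=-\int h'(\Phi)|\nabla\Phi|^2\psi(\Delta\Phi)
+\int h(\Phi)\psi'(\Delta\Phi)\big(\nabla\mu\cdot\nabla\Phi-F''(\Phi)|\nabla\Phi|^2\big).
\]
The first integrand on the right is bounded by $C_M\,m|h'|A^p$, so its integral tends to
zero as $h\to1$. Since $F''\ge-1/4$, and $F''>0$ on $[1,\infty)$, the last bracket is at most
$ZA^{1/2}$ with $Z=|Y|+|\nabla\Phi|$. Hence $W=\min(|\Delta\Phi|,M)$ satisfies
\[
\int W^{\tilde p}\le2\int W^{\tilde p-2}ZA^{1/2}
\le2\|W\|_{\tilde p}^{\tilde p-2}\|Z\|_2\|A\|_p^{1/2}.
\]
Letting $M\to\infty$ we get $\|\Delta\Phi\|_{\tilde p}^2\le C\|Z\|_2\|\Delta\Phi\|_p^{1/2}$.
Iterate this, starting from $p=q$. The exponents converge to $3$, and the upper limit of the
norms is at most $C\|Z\|_2^{2/3}$. Fatou's lemma and \eqref{LV} finish the proof.
\end{proof}

Thus $A$ and $\nabla\Phi$ are bounded in $L^3(\Omega_T)$ in terms of $K$ and $T$. Also,
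$J$ and $m\nabla\mu$ are bounded in $L^2(0,T;L^1\cap L^{3/2})$.

\subsection{A perturbation of the biharmonic heat equation}

In this subsection and the next, $p=3/2$ and $\|f\|_*=\|t^{1/4}f\|_{L^p(\Omega_T)}$.
This norm controls that of $L^1(0,T;L^p)$, because $t^{-1/4}\in L^3(0,T)$.
The following lemma is a perturbation argument in the spirit of Cordes.

\begin{Lemma}\label{L2}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $\lambda>0$, and let
$\theta$ be Lipschitz with $\theta(0)=0$ and $|\theta'-\lambda|\le\eta\lambda$. Suppose that
$\Gamma\in C_w([0,T];L^p)$ solves
\[
\partial_t\Gamma+\Delta^2\theta(\Gamma)=f\in L^p(\Omega_T),\qquad \Gamma(0)=\Gamma^0\in W^{1,p}.
\]
Then $\|\partial_t\Gamma\|_*\le C(T)\big(\|f\|_{L^p(\Omega_T)}+\lambda^{1/4}\|\nabla\Gamma^0\|_p\big)$.
\end{Lemma}

\begin{proof}
Let $\calU(t)=e^{-t\lambda\Delta^2}$, $\calT f=\int_0^t\calU(t-s)f(s)\,ds$ and
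$\calM=\lambda\Delta^2\calT$. By the Marcinkiewicz multiplier theorem, $\calM$ and
$\partial_t\calT=1-\calM$ are bounded on $L^p(\Omega_T)$. By scaling, the bound does not
depend on $\lambda$, $L$ or $T$. The kernel of $\calU$ gives
\[
\|\partial_t\calU(t)v\|_p\le Ct^{-1}\|v\|_p,\qquad
\|\partial_t\calU(t)v\|_p\le C\lambda^{1/4}t^{-3/4}\|\nabla v\|_p .
\]
So the time kernel of $t^{1/4}\calM t^{-1/4}-\calM$ has norm at most
$C((t/s)^{1/4}-1)/(t-s)$. This is homogeneous of degree $-1$, and it defines a bounded
operator on $L^p$ because $1/4+1/p<1$ (cf.~\cite{ps}). Hence
$\|\calM f\|_*\le C_*\|f\|_*$ with an absolute constant $C_*\ge1$. We take $\eta=1/(2C_*)$.

Put $\rho=\theta(\Gamma)/\lambda-\Gamma$, $\rho^0=\rho(0)$ and $v=\Gamma^0+\rho^0$, so that
$|\nabla v|\le2|\nabla\Gamma^0|$. Duhamel's formula and $\calM\rho^0=(1-\calU)\rho^0$ give
\[
\Gamma-\Gamma^0=(\calU-1)v+\calT f-\calM(\rho-\rho^0).
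\]
Extend each term by zero to $t<0$ and apply $D_\tau z(t)=(z(t)-z(t-\tau))/\tau$, which commutes
with $\calM$. We have the pointwise bound $|D_\tau(\rho-\rho^0)|\le\eta|D_\tau(\Gamma-\Gamma^0)|$,
so the last term can be absorbed:
\[
\|D_\tau(\Gamma-\Gamma^0)\|_*\le2\|D_\tau(\calU-1)v\|_*+2\|D_\tau\calT f\|_* .
\]
The second term on the right is at most $CT^{1/4}\|f\|_{L^p(\Omega_T)}$. For the first, use
$\tau^{-1}\int_{(t-\tau)_+}^ts^{-3/4}ds\le4t^{-3/4}$ and $t^{-1/2}\in L^p(0,T)$. Now let $\tau\to0$.
\end{proof}

\subsection{The time derivative and the gradient of the flux}

\begin{Proposition}\label{P1}
Every admissible pair satisfies
\[
\|\nabla u\|_{L^{3/2}(\Omega_T)}+\Big\|\frac{|\partial_t\Phi|+|\nabla J|}{1+\Phi}\Big\|_*\le C(C_0,K,T).
\]
In particular, $\partial_t\Phi$ and $\nabla J$ are bounded in $L^1(0,T;L^1_\loc)$.
\end{Proposition}

\begin{proof}
Set
\[
G=A^2+(|Y|+|u|)A^{1/2}+(\Phi+\Phi^2)A+\Phi .
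\]
By Lemma~\ref{L1} and the bound for $\Phi$ in $L^\infty(0,T;L^1\cap L^6)$, we have
$\|G\|_{L^p(\Omega_T)}\le C$.

{\em Step 1: the equation on one layer.} Let $\Gamma_j(s)=\int_0^s\chi_j$ and
$\Theta_j(s)=\int_0^sm\chi_j$. By \eqref{part}, $|\Theta_j^{(l)}|\le Cm^{2-l}$ for $1\le l\le4$.
Moreover $\Theta_j=\theta_j\circ\Gamma_j$, where $\theta_j$ is as in Lemma~\ref{L2} with $\lambda=m_j$.
Since $m\nabla\mu\in L^2(0,T;L^{3/2})$ and $\nabla\Phi\in L^2(0,T;L^3)$, mollification in space
justifies the chain rule in \eqref{nc}:
\[
\partial_t\Gamma_j(\Phi)=\Div(\Theta_j'\nabla\mu)-m\chi_j'\nabla\Phi\cdot\nabla\mu
+\chi_j(g-u\cdot\nabla\Phi).
\]
For a.e.\ $t$ we have $\Phi\in H^3$ near the compact set $\{\Phi\in I_j\}$, and therefore
\begin{align*}
\Delta^2\Theta_j(\Phi)-\Div(\Theta_j'\nabla\Delta\Phi)
={}&\Theta_j''\big(3\nabla\Phi\cdot\nabla\Delta\Phi+(\Delta\Phi)^2+2|D^2\Phi|^2\big)\\
&+\Theta_j'''\big(2|\nabla\Phi|^2\Delta\Phi+4D^2\Phi\nabla\Phi\cdot\nabla\Phi\big)
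+\Theta_j''''|\nabla\Phi|^4 .
\end{align*}
The right hand side is bounded by $C(A^2+|Y|A^{1/2}+m|F''|A)$, because
$\nabla\Delta\Phi=F''\nabla\Phi-\nabla\mu$. In addition,
\[
|\Div(\Theta_j'F''\nabla\Phi)|\le C(m|F''|+m^2|F'''|)A\le C(\Phi+\Phi^3)A .
\]
Together with \eqref{pw}, these relations show that
\[
\partial_t\Gamma_j(\Phi)+\Delta^2\theta_j(\Gamma_j(\Phi))=f_j,\qquad
|f_j|\le C(1+\Phi)\,G\,1_{\{\Phi\in I_j\}},
\]
with $C$ independent of $j$.

{\em Step 2: summation.} Apply Lemma~\ref{L2}, divide by $1+\max I_j$, and sum the $p$-th powers.
With $\Phi_0=\Phi(0)$ we obtain
\[
\sum_j\frac{\|\partial_t\Gamma_j(\Phi)\|_*^p}{(1+\max I_j)^p}
\le C\int_{\Omega_T}G^p+C\int_\Omega\frac{m(\Phi_0)^{3/8}}{(1+\Phi_0)^{3/2}}|\nabla\Phi_0|^{3/2}
\le C+C\|\Phi_0\|_1^{1/4}\|\nabla\Phi_0\|_2^{3/2}.
\]
Outside $\{\Phi\in I_j\}$ the function $\Gamma_j(\Phi)$ takes at most two values, so its time
derivative vanishes a.e.\ there. Since the $I_j$ have bounded overlap and
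$t^{-1/4}(1+\Phi)$ is locally in $L^3$, the series $\sum_j\partial_t\Gamma_j(\Phi)$ converges in
$L^1(0,T;L^1_\loc)$. Its sum is $\partial_t\Phi$, because $\sum_j\Gamma_j(s)=s$ on $I$. Hence
$\|\partial_t\Phi/(1+\Phi)\|_*\le C$.

{\em Step 3: the flux.} Let $\beta(s)=m(s)/(1+s)$ and $V=\beta(\Phi)\nabla\mu\in L^2(\Omega_T)$.
By \eqref{nc} and \eqref{pw},
\[
|\Div V|\le\frac{|\partial_t\Phi|}{1+\Phi}+CG .
\]
For a cut-off $h$ we have
\[
\curl(h(\Phi)V)=(h\beta)'(\Phi)\nabla\Phi\wedge\nabla\mu,\qquad
\curl(h(\Phi)\mu\nabla\Phi)=h(\Phi)\nabla\mu\wedge\nabla\Phi .
\]
Letting $h\to1$ gives $|\curl V|+|\curl u|\le CG$. Also $\|\Div u\|_p\le C\|\Phi\|_p$. The
Calder\'on--Zygmund inequality yields $\|\nabla V\|_*+\|\nabla u\|_{L^p(\Omega_T)}\le C$. Finally,
$J=\Phi u-(1+\Phi)V$, so $|\nabla J|\le(1+\Phi)(|\nabla u|+|\nabla V|+CG)$.
\end{proof}

\begin{Remark}
Darcy's law was used only to bound $\nabla u$. With $u=0$, the same proof applies to weak solutions
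with finite dissipation of the degenerate Cahn--Hilliard equation itself.
\end{Remark}

\subsection{The energy estimate}

On $\TT_L$, write $u=u_s+\nabla\zeta$ with $\Delta\zeta=\Div u$. Our approximate solutions will satisfy
\begin{equation}\label{EI}
E(\Phi(t))+\int_0^t\big(\|Y\|_2^2+\|u_s\|_2^2\big)\le E(\Phi(0))
+\int_0^t\!\!\int\mu\,(g-\nabla\Phi\cdot\nabla\zeta),\qquad t\in[0,T].
\end{equation}

\begin{Lemma}\label{L3}
If an admissible pair on $\TT_L$ satisfies \eqref{EI}, then $K$ can be bounded in terms of $C_0$, $T$
and $\|\Phi(0)\|_{L^1\cap H^1}$.
\end{Lemma}

\begin{proof}
We have $\|\Phi(t)\|_1\le e^{C_0t}\|\Phi(0)\|_1$. Put $\mathcal E=1+E(\Phi)$ and
$\calD=\mathcal E+\|Y\|_2^2$. Then $\int\Phi^l\le C\mathcal E$ for $1\le l\le4$, and
$\|A\|_3^3\le C\calD$ by Lemma~\ref{L1}. Integration by parts gives
\[
-\int\mu\nabla\Phi\cdot\nabla\zeta
=\int\Big(\frac12|\nabla\Phi|^2+F(\Phi)\Big)\Delta\zeta-\int D^2\zeta\,\nabla\Phi\cdot\nabla\Phi .
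\]
Using \eqref{pw}, $\|D^2\zeta\|_3\le C\|\Phi\|_3$ and $\|g\|_{3/2}\le C\mathcal E^{2/3}$, we find
\begin{equation}\label{rhs}
\int\mu\,(g-\nabla\Phi\cdot\nabla\zeta)\le C\calD^{1/3}\mathcal E^{2/3}+C\int\Phi^5 .
\end{equation}
If $\kappa=1$, the last integral is bounded by the mass. If $\kappa=0$, we integrate
$h(\Phi)\Phi\nabla\mu\cdot\nabla\Phi$ by parts and let $h\to1$. This gives
\[
\int\Phi F''|\nabla\Phi|^2=\int\Phi\nabla\mu\cdot\nabla\Phi-\int\Delta\Phi\,(\Phi\Delta\Phi+|\nabla\Phi|^2)
\le C\int\Phi\,(|Y|A^{1/2}+A^2)\le C\mathcal E^{1/3}\calD^{2/3}.
\]
Now $sF''(s)\ge s^3-C$ for $s\ge0$. Moreover
\[
\int\Phi^5\le\|\Phi\|_1^{5/7}\|\Phi^{5/2}\|_6^{12/7}
\le C\Big(\int\Phi^5+\int\Phi^3|\nabla\Phi|^2\Big)^{6/7}.
\]
Hence $\int\Phi^5\le C\mathcal E^{1/3}\calD^{2/3}$. In both cases the right hand side of
\eqref{rhs} is at most $\frac12\|Y\|_2^2+C\mathcal E$. We conclude by Gr\"onwall's lemma and
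$\|\nabla\zeta\|_2\le C\|\Phi\|_{6/5}$.
\end{proof}

\section{Transport of the species}\label{TR}

Throughout this section $(\Phi,u)$ is an admissible pair on $\RR^3$ and $\Phi_0=\Phi(0)$. The velocity
$w=J/\Phi$ is defined on $\{\Phi>0\}$. It need not be a Sobolev field near $\{\Phi=0\}$.

\subsection{Renormalization}

\begin{Proposition}\label{P2}
Let $r$, $f$ and $r_0$ be bounded functions with values in $\RR^d$, for some $d$, such that
\[
\partial_t(\Phi r)+\Div(r\otimes J)=\Phi(ar+f),\qquad (\Phi r)(0)=\Phi_0r_0 .
\]
Then, for every $B\in C^1(\RR^d)$,
\begin{equation}\label{ren}
\partial_t(\Phi B(r))+\Div(B(r)J)=\Phi\big(aB(r)+\nabla B(r)\cdot f\big),\qquad
(\Phi B(r))(0)=\Phi_0B(r_0).
\end{equation}
\end{Proposition}

\begin{proof}
For $t<0$ put $\Phi=\Phi_0$, $r=r_0$, and $J=0$, $a=0$, $f=0$. It suffices to work with distributions on
$(-\infty,T)\times\RR^3$. By Proposition~\ref{P1} and \eqref{pw}, the function
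$\dot\Phi=\partial_t\Phi+w\cdot\nabla\Phi$ is locally integrable.

Let $h\in C_c^\infty(0,\infty)$ with $0\le h\le1$, and let $\tilde h\in C_c^\infty(0,\infty)$ equal one on the
support of $h$. Locally in time, $\partial_th(\Phi)\in L^1_tL^{3/2}_x$ and $\nabla h(\Phi)\in L^2_tL^3_x$,
while $\Phi\in L^\infty_tL^3_x$ and $J\in L^2_tL^{3/2}_x$. We may therefore multiply the equations for
$\Phi$ and $\Phi r$ by $h(\Phi)$. The bounded function $z=(z_0,z')=h(\Phi)\Phi\,(1,r)$ solves
\[
\partial_tz+\Div(z\otimes v)=Z:=(h'\dot\Phi+ha)\Phi\,(1,r)+h\Phi\,(0,f),\qquad v=\tilde h(\Phi)w .
\]
By Proposition~\ref{P1}, $v\in L^1_tW^{1,1}_\loc$. The commutator lemma \cite[Lemma~II.1]{dl} states that, for
such $v$ and bounded $z$, mollification in space commutes with $z\mapsto\Div(z\otimes v)$ up to an error that
tends to zero in $L^1_\loc$. Thus, for $\beta$ of class $C^1$,
\[
\partial_t\beta(z)+\Div(\beta(z)v)=\nabla\beta(z)\cdot Z+\big(\beta(z)-z\cdot\nabla\beta(z)\big)\Div v .
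\]
Choose $\beta(z)=(z_0+\ep)B(z'/(z_0+\ep))$. On the range of $z$, the gradient of $\beta$ is bounded uniformly
in $\ep$, and $\beta-z\cdot\nabla\beta=\ep\,\partial_{z_0}\beta$. Also $Z=0$ on $\{z_0=0\}$, since $h'=0$ where
$h=0$. Letting $\ep\to0$ gives
\[
\partial_t(h\Phi B(r))+\Div(hB(r)J)=(h'\dot\Phi+ha)\Phi B(r)+h\Phi\nabla B(r)\cdot f .
\]
Finally let $h\to1$ in such a way that $sh'(s)\to0$ boundedly and pointwise. The term containing $\dot\Phi$
disappears by dominated convergence.
\end{proof}

Since $J\in L^1(\Omega_T)$, equation \eqref{ren} can be integrated over $\RR^3$. With $B(r)=r^2$,
Gr\"onwall's lemma gives the following uniqueness property.
\begin{itemize}
\item[\bf (U)] For bounded $\beta$ and $f$, the Cauchy problem for
$\partial_t\sigma+\Div(\sigma w)=\beta\sigma+\Phi f$ has at most one solution with $|\sigma|\le C\Phi$.
\end{itemize}

We shall also use a regularization familiar from the theory of nearly incompressible fields \cite{del}.
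It is valid on $\TT_L$ as well. With a superscript $\ep$ denoting standard mollification in space, put
\begin{equation}\label{moll}
\varrho=\Phi^\ep+\ep,\qquad\alpha=\frac{(a\Phi)^\ep}{\varrho},\qquad\text{so that}\qquad
\partial_t\varrho+\Div J^\ep=\alpha\varrho,\quad|\alpha|\le C_0 .
\end{equation}
The field $J^\ep/\varrho$ belongs to $L^2(0,T;W^{1,\infty})$ and has a classical flow.

\subsection{Proof of Theorem~\ref{T2}}

Part (a) is contained in Lemma~\ref{L1} and Proposition~\ref{P1}. Equation \eqref{e1} has the form required in
Proposition~\ref{P2}, with $a=R_0$ and $f=Q(n,\Phi,r)$.

If two weak solutions share $(\Phi,u,n)$, they have the same $a\Phi$. Apply \eqref{ren} to the difference of
their compositions, with $B=|\cdot|^2$. Since $Q$ is Lipschitz, Gr\"onwall's lemma gives (c). For (d), take
$B=r_\Lambda r_{\Lambda'}$. Then
\[
aB+\nabla B\cdot Q=r_{\Lambda'}R_\Lambda+r_\Lambda R_{\Lambda'}-aB\le CB,
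\]
so $\int\Phi B(r)$ remains zero.

To prove (b), solve $\partial_t\theta+(J^\ep/\varrho)\cdot\nabla\theta=-\alpha\theta$ with $\theta(0)=1$. Then
$0\le\theta\le e^{C_0T}$ and $\partial_t(\varrho\theta)+\Div(\theta J^\ep)=0$. As $\ep\to0$, we obtain a solution of
\[
\partial_t\sigma+\Div(\sigma w)=0,\qquad\sigma(0)=\Phi_0,\qquad0\le\sigma\le C\Phi .
\]
Because $\sigma w\in L^1(\Omega_T)$, the superposition principle \cite[Section~3]{ac} provides a measure $\pi$ on
the absolutely continuous integral curves $\gamma$ of $w$ whose marginal at each time $t$ is $\sigma(t)$.

We now follow Ambrosio's argument \cite{ac}. Fix $t$ and a ball $D$, and split $\pi=\pi^1+\pi^2$ according to
whether $\gamma(t)\in D$ or not. Multiply $\pi^1$ and $\pi^2$ by functions of $\gamma(0)$ with values in $[0,1]$,
so that both have the same initial marginal, namely the minimum of the two original ones. By (U), their marginals at
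time $t$ coincide. These marginals are mutually singular, so the minimum is zero. Hence $1_D(\gamma(t))$ is
$\pi$-a.e.\ a function of $\gamma(0)$. Using countably many $D$ and $t$, we see that $\pi$ is induced by a
cell flow $X$. The same argument, applied to the average of the measures induced by two cell flows, proves uniqueness.

Finally, let $\ell=\exp\int_0^ta(s,X)\,ds$ and $\tilde r=r_0+\int_0^tQ(s,X)\,ds$. Applying (U) three times,
and using \eqref{ren} the last time, we get
\[
X(t)_\#(\Phi_0\ell)=\Phi,\qquad X(t)_\#(\Phi_0\ell\,\tilde r)=\Phi r,\qquad
X(t)_\#(\Phi_0\ell\,|\tilde r|^2)=\Phi|r|^2 .
\]
Expanding the square, we find $\int\Phi_0\ell\,|\tilde r-r(t,X)|^2=0$ for a.e.\ $t$. This proves (b). \qed

\section{Weak sequential stability}\label{SS}

Functions on $\TT_k$ are regarded as periodic functions on $\RR^3$. The subscript ``loc'' refers to
compact subsets of $\RR^3$, or of $[0,T]\times\RR^3$.

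\subsection{Compactness of the fluxes}

\begin{Proposition}\label{P3}
Let $(\Phi_k,u_k)$ be admissible pairs with common constants $C_0$ and $K$, either all on $\RR^3$ or on the
tori $\TT_k$. Along a subsequence,
\[
\Phi_k\to\Phi\ \text{ in }C([0,T];L^2_\loc)\cap L^2(0,T;H^1_\loc),\qquad
u_k\rightharpoonup u\ \text{ in }L^2_\loc,\qquad a_k\overset*\rightharpoonup a\ \text{ in }L^\infty,
\]
where $(\Phi,u)$ is admissible on $\RR^3$ with the same constants.

Suppose also that $f_k\overset*\rightharpoonup f$ in $L^\infty$. Let $\varrho_k$ be bounded in $L^6_\loc$, with
$\varrho_k\to\Phi$ in $L^2_\loc$ and $\partial_t(\varrho_kf_k)$ bounded in $L^1(0,T;W^{-1,1}_\loc)$. Then
$f_kJ_k\to fJ$ in the sense of distributions.
\end{Proposition}

\begin{proof}
The convergence of $\Phi_k$ follows from Lemma~\ref{L1}, \eqref{adm} and the Aubin--Lions lemma. We may assume
that $\mu_k\rightharpoonup\mu=-\Delta\Phi+F'(\Phi)$ and $Y_k\rightharpoonup\Ov Y$ in $L^2_\loc$. For each
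cut-off $h$ we can pass to the limit in
\begin{equation}\label{id}
\frac{h(\Phi_k)}{\sqrt{m(\Phi_k)}}\,Y_k=\nabla\big(h(\Phi_k)\mu_k\big)-h'(\Phi_k)\mu_k\nabla\Phi_k .
\end{equation}
For a.e.\ $t$, the interiors of the sets $\{h(\Phi(t))=1\}$ cover $\calP_t$. Hence $\mu(t)\in H^1_\loc(\calP_t)$ and
$\Ov Y=Y$ on $\calP_t$. It follows that $J_k\rightharpoonup J$. Also $\mu_k\nabla\Phi_k\rightharpoonup\mu\nabla\Phi$
and $\langle\Phi_k\rangle\to0$. The bounds pass to the limit by lower semicontinuity, so the limit is
admissible, with $q=3$.

For $\delta>0$ put $w_k^\delta=J_k/(\Phi_k+\delta)$. These fields converge weakly in $L^2_\loc$ to
$w^\delta=J/(\Phi+\delta)$. By Proposition~\ref{P1} they are bounded in $L^1(0,T;W^{1,1}_\loc)$, so they are
equicontinuous under space translations in $L^{6/5}_\loc$. Lions' lemma \cite[Lemma~5.1]{lio} states that the product
of two weakly convergent sequences in dual Lebesgue spaces converges to the product of the limits, provided one has this
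equicontinuity and the other has time derivatives bounded as in our hypothesis. Thus
$\varrho_kf_kw_k^\delta\to\Phi fw^\delta$ in the sense of distributions. Now
\[
f_kJ_k=\varrho_kf_kw_k^\delta+(\Phi_k-\varrho_k)f_kw_k^\delta+\delta f_kw_k^\delta,\qquad
\delta|w_k^\delta|\le\delta|u_k|+\sqrt\delta\,|Y_k| .
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The nutrient}\label{nut}

With $z=n_c-n$ and $U=\sum_i\gamma_i\phi_i$, equation \eqref{e4} reads
\[
-\Delta z+(U+\nu(\Phi))z=n_cU .
\]
Let $0\le U\in L^{6/5}\cap L^2$. Solving on large balls with zero boundary values and using the maximum principle, we
obtain a solution $z\in\dot H^1$ with $0\le z\le n_c$ and $\|\nabla z\|_2\le C\|U\|_{6/5}$. It is unique, because the
modulus of the difference of two solutions is subharmonic and lies in $L^6$. Rellich's theorem and uniqueness
give the following stability property.
\begin{itemize}
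\item[\bf (N)] If $U_k\rightharpoonup U$ in $L^{6/5}\cap L^2$ and $\Phi_k\to\Phi$ in $L^2_\loc$, then
$n_k\to n$ in $L^2_\loc$.
\end{itemize}

\section{Approximation scheme}\label{A}

\subsection{Prescribed rates on a torus}

\begin{Lemma}\label{L4}
Fix an integer $k\ge1$ and bounded measurable functions $\hat b,\hat c$ on $(0,T)\times\TT_k$. For every initial datum in
$H^1(\TT_k)$ with values in $I$ there is an admissible pair satisfying \eqref{EI} and
\begin{equation}\label{fro}
\Div u=S-\langle S\rangle,\qquad S=\min(\Phi,k)\,\hat b,\qquad a=(1-\kappa\Phi)\hat c+\kappa\Div u .
\end{equation}
The constant $C_0$ depends only on $\sup|\hat b|$ and $\sup|\hat c|$.
\end{Lemma}

\begin{proof}
We use the regularization and the entropy of Elliott and Garcke \cite{eg}. In this proof constants may depend on $k$.
Let $m_+=\max(m,0)$ if $\kappa=1$ and $m_+(s)=s_+$ if $\kappa=0$, and put $m_\delta=m_++\delta$ for $0<\delta<1$.
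With $\mathbb P$ the orthogonal projection onto solenoidal fields, consider
\begin{gather*}
\partial_t\Phi+\Div(\Phi u-m_\delta(\Phi)\nabla\mu)=m_+(\Phi)\hat c+\kappa\Phi\Delta\zeta,\\
u=u_s+\nabla\zeta,\qquad u_s=-\mathbb P(\Phi\nabla\mu),\qquad\Delta\zeta=S-\langle S\rangle,\qquad
S=\min(\Phi_+,k)\,\hat b .
\end{gather*}
Here $|\Delta\zeta|+|\nabla\zeta|\le C$, and the function in \eqref{nc} is
$g=m_+\hat c-(1-\kappa)\Phi\Delta\zeta$, so $|g|\le C|\Phi|$.

Approximate $\Phi$ and $\mu$ by the Fourier--Galerkin method and test with $\mu$. This gives
\[
\frac d{dt}E+\int m_\delta|\nabla\mu|^2+\|u_s\|_2^2=\int\mu\,(g-\nabla\Phi\cdot\nabla\zeta)
\le C\|\Phi\|_2\|\nabla\mu\|_2+C|\langle\mu\rangle|\,\|\Phi\|_1 .
\]
Since $|\langle\mu\rangle|\le C(1+\|\Phi\|_4^3)$, the right hand side is at most
$\frac\delta2\|\nabla\mu\|_2^2+C_\delta(1+E)$. So the approximations are global, with $\Phi$ bounded in
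$L^\infty_tH^1_x\cap L^2_tH^2_x$ and $\mu$ bounded in $L^2_tH^1_x$. By the Aubin--Lions lemma, $\Phi$ converges strongly in
$L^2_tH^1_x\cap C_tL^2_x$. This suffices to pass to the limit in the equations and in the source term of the energy
balance. We obtain a solution satisfying \eqref{EI}, with $Y$ replaced by $\sqrt{m_\delta}\,\nabla\mu$.

Define $\Psi_\delta$ by $\Psi_\delta''=1/m_\delta$ and $\Psi_\delta(1/2)=\Psi_\delta'(1/2)=0$. Uniformly in $\delta$,
\[
\Psi_\delta(s)\le C(1+s^2)\ \text{ on }I,\qquad
\big(m_+(s)+(1-\kappa)|s|\big)|\Psi_\delta'(s)|\le C(1+\Psi_\delta(s))\ \text{ on }\RR .
\]
For the second bound, use $|\Psi_\delta'|\le|\int_{1/2}^s1/m|$ on $(0,1)$. If $\kappa=0$, use also that $\Psi_\delta'$
is affine for $s<0$ and concave for $s>0$. The flux lies in $L^2_tL^{3/2}_x$ and $\nabla\Phi\in L^2_tL^3_x$, so we
may test with $\Psi_\delta'(\Phi)$:
\[
\frac d{dt}\int\Psi_\delta(\Phi)+\|\Delta\Phi\|_2^2
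=\int\big(\Psi_\delta'g+\Psi_\delta\Delta\zeta-F''|\nabla\Phi|^2\big)
\le C\Big(1+E+\int\Psi_\delta(\Phi)\Big).
\]
On the other hand,
\[
\int\mu\,(g-\nabla\Phi\cdot\nabla\zeta)=\int\big(-\Delta\Phi\,(g-\nabla\Phi\cdot\nabla\zeta)+F'g+F\Delta\zeta\big)
\le\frac12\|\Delta\Phi\|_2^2+C(1+E).
\]
Add the entropy and energy inequalities. Gr\"onwall's lemma bounds $E$ and $\int\Psi_\delta(\Phi)$ in $L^\infty(0,T)$,
and $\Delta\Phi$, $\sqrt{m_\delta}\,\nabla\mu$ and $u_s$ in $L^2(\Omega_T)$, independently of $\delta$.

Let $\delta\to0$. Again $\Phi$ converges strongly in $L^2_tH^1_x\cap C_tL^2_x$, and $\mu$ converges weakly in
$L^2(\Omega_T)$. The limit takes values in $I$, because $\Psi_\delta(s)\ge\operatorname{dist}(s,I)^2/(2\delta)$. The flux
is identified through \eqref{id}, with $m_\delta$ in place of $m$. The identity $\curl u=\curl(\mu\nabla\Phi)$ and
inequality \eqref{EI} pass to the limit as before. The claim about $C_0$ follows from \eqref{fro}.
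\end{proof}

\subsection{A system with delay}

Let $\ep=1/k$ and identify $\TT_k$ with the cube $(-k/2,k/2)^3$. Take the initial data $\xi(x/k)\Phi_0$ and $r_0$, where
$\xi$ is smooth, has compact support in $(-1/2,1/2)^3$, satisfies $0\le\xi\le1$, and equals one near the origin. Write
$\hat f(t)=f((t-\ep)_+)$. We construct $(\Phi_k,u_k,r_k,n_k)$ successively on the intervals $[j\ep,(j+1)\ep]$.
On each of them the delayed functions are already known.
\begin{itemize}
\item The pair $(\Phi_k,u_k)$ is given by Lemma~\ref{L4}, with $\hat b=b(\hat n_k,\hat\Phi_k,\hat r_k)$ and
$\hat c=c(\hat n_k,\hat\Phi_k,\hat r_k)$.
\item With $\varrho_k$ and $\alpha_k$ as in \eqref{moll}, we solve along characteristics
\[
\partial_tr_k+\frac{J_k^\ep}{\varrho_k}\cdot\nabla r_k=Q_k:=Q(\hat n_k,\hat\Phi_k,r_k).
\]
By \eqref{rates}, $\sum_iQ_i=0$ on $\Sigma$ and $Q_i\ge0$ when $r_i=0$. Hence $r_k$ stays in $\Sigma$.
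\item The function $n_k(t)$ solves \eqref{e4} in $\RR^3$, with $\Phi_k(t)$ and $\phi_k(t)=\Phi_k^\ep r_k(t)$ restricted to
the cube and extended by zero.
\end{itemize}
The resulting pair is admissible on $(0,T)$ and satisfies \eqref{EI}. By Lemma~\ref{L3}, the constants $C_0$ and $K$
depend only on $T$, $\Phi_0$, $\sup|b|$ and $\sup|c|$. For every $B\in C^1(\RR^N)$,
\begin{equation}\label{appr}
\partial_t(\varrho_kB(r_k))+\Div(B(r_k)J_k^\ep)=\varrho_k\big(\alpha_kB(r_k)+\nabla B(r_k)\cdot Q_k\big).
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

Extract a subsequence as in Proposition~\ref{P3}. Let $r$ be the weak-$*$ limit of $r_k$, and let a bar denote other
weak-$*$ limits. We have $\varrho_k\to\Phi$ in $C([0,T];L^2_\loc)$, and $J_k^\ep-J_k\to0$ in $L^1_\loc$ by
Proposition~\ref{P1}. So Proposition~\ref{P3} applies with $f_k=B(r_k)$, and \eqref{appr} becomes
\begin{equation}\label{lim}
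\partial_t\big(\Phi\,\Ov{B(r_k)}\big)+\Div\big(\Ov{B(r_k)}\,J\big)
=\Phi\,\Ov{\alpha_kB(r_k)+\nabla B(r_k)\cdot Q_k},
\end{equation}
with initial value $\Phi_0B(r_0)$. The choice $B=1$ shows that $\Phi\,\Ov{\alpha_k}=\Phi a$.

By \eqref{appr} with $B(r)=r_i$, the functions $\phi_k$ converge to $\phi=\Phi r$ weakly in space, uniformly in time.
Property (N) then gives $\hat n_k\to n$ in $L^2_\loc$, where $n$ solves \eqref{e4}. Also $\hat\Phi_k\to\Phi$ in $L^2_\loc$.

To identify the reaction terms we show that $r_k$ converges strongly. As in the compactness theory for compressible
fluids \cite{lio}, we estimate the defect $\omega=\Ov{|r_k-r|^2}=\Ov{|r_k|^2}-|r|^2$. By \eqref{lim},
Proposition~\ref{P2} applies to $r$, with $f=\Ov{\alpha_k(r_k-r)+Q_k}$. Subtract \eqref{ren} from \eqref{lim}, both with
$B=|\cdot|^2$:
\[
\partial_t(\Phi\omega)+\Div(\omega J)=\Phi\,\Ov{\alpha_k|r_k-r|^2+2(r_k-r)\cdot Q_k},\qquad(\Phi\omega)(0)=0 .
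\]
In the last term we may replace $Q_k$ by $Q_k-Q(n,\Phi,r)$, which is bounded by
$C(|r_k-r|+|\hat n_k-n|+|\hat\Phi_k-\Phi|)$. The right hand side is therefore at most $C\Phi\omega$. Integration over
$\RR^3$ and Gr\"onwall's lemma give $\Phi\omega=0$.

Thus $\Phi|r_k-r|^2\to0$ in $L^1_\loc$. By continuity of translations, the same holds for $\hat r_k$. Passing to the
limit in \eqref{fro} and using \eqref{rates}, we get
\[
\Div u=\Phi\,b(n,\Phi,r),\qquad\Phi a=m(\Phi)c+\kappa\Phi^2b=\Phi R_0(n,\Phi,r).
\]
For $B(r)=r_i$, the right hand side of \eqref{lim} is then $\Phi(R_0r_i+Q_i)=\Phi R_i(n,\Phi,r)$. This is \eqref{e1}. \qed

\section{Singular limit}\label{S}

In \cite{wlfc} necrosis starts abruptly at the level $n_N$, that is, $H$ is the Heaviside function. In \cite{dfrss} and in
\eqref{ex} it was smoothed. We now remove the smoothing.

Consider the rates \eqref{ex}, or their variant from \cite{dfrss} if $\kappa=1$, with $H=H_j$, where
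$H_j(s)=\min(1,js_+)$. Let $(\phi^j,u^j,n^j)$ be the solutions constructed in Section~\ref{A}. Their constants $C_0$ and
$K$ do not depend on $j$, because $b$ and $c$ do not involve $H$. Along a subsequence, $\phi^j$ converges weakly in space,
uniformly in time, so $n^j\to n$ in $L^2_\loc$ by (N). The fluxes converge by Proposition~\ref{P3}, with $\varrho_j=\Phi^j$
and $f_j=r_i^j$.

Apart from necrosis, every source is linear in $\phi^j$ with strongly convergent coefficients, and so passes to the limit.
The weak limit of $H_j(n_N-n^j)\phi_1^j$ lies between $0$ and $\phi_1$. It equals $\phi_1$ on $\{n<n_N\}$ and vanishes on
$\{n>n_N\}$. Finally, the proofs of parts (a) and (b) of Theorem~\ref{T2} used only the boundedness of the rates. We have
obtained the following result.

\begin{Theorem}\label{T3}
For all initial data satisfying \eqref{data} and all $T>0$, the model with Heaviside necrosis law has a weak solution. Here
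$H(n_N-n)$ is understood as a measurable function with values in $[0,1]$ that equals $1$ on $\{n<n_N\}$ and $0$ on
$\{n>n_N\}$. Every such solution has properties {\rm(a)} and {\rm(b)} of Theorem~\ref{T2}.
\end{Theorem}

\end{document}
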